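\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Prob}{\mathbb{P}}
\numberwithin{equation}{section}

\title{Colour refinement and equitable partitions in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colour refinement cannot distinguish any two vertices of a regular graph, unless it is given a nontrivial colouring to start from. We show that in a random regular graph every nontrivial colouring will do. More precisely, for all $3\leq d\leq n/2$, with high probability every such colouring of a random $d$-regular graph $G$ on $n$ vertices is refined to a discrete one within $\diam(G)+C$ rounds, where $C$ is an absolute constant. This is optimal up to the value of $C$, and it proves two conjectures of Isaev, Makai, McKay, Pra\l{}at, Tan and Zhukovskii. In particular, for $3\leq d\leq n-4$, almost all $d$-regular graphs have only the two obvious equitable partitions.
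\end{abstract}

\section{Introduction}\label{secintro}
In this paper we determine, up to an additive constant, how long colour refinement takes to separate the vertices of a random regular graph when the initial colouring is chosen by an adversary. In one round of colour refinement, each vertex receives a new colour that records its old colour and the multiset of colours of its neighbours. The process stops at an \emph{equitable partition}, in which vertices of the same colour have equally many neighbours of each colour.

Colour refinement is the basic routine of graph isomorphism testing. Babai, Erd\H{o}s and Selkow \cite{BES} showed that it separates all the vertices of almost every graph. Equitable partitions are also of interest in their own right. They describe the ways in which a graph covers a smaller weighted graph, and they are the robust patterns of synchrony of a network dynamical system \cite{GST}.

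On an uncoloured regular graph the process does not start. For random regular graphs of small degree, Bollob\'as \cite{Bol82} and Ku\v{c}era \cite{Kucera} found other ways to tell the vertices apart. Recently Isaev, Makai, McKay, Pra\l{}at, Tan and Zhukovskii \cite{IMMPTZ} showed that, for large degrees, getting started is the only difficulty. They proved that there is a constant $d_0$ such that for $d_0\leq d\leq n/2$, with high probability every nontrivial colouring of a random $d$-regular graph $G$ on $n$ vertices becomes discrete within $2\diam(G)+3$ rounds. In \cite[Remark 2]{IMMPTZ} they note that their method does not directly extend to small degrees, with an apparent barrier at $d=3$, and they make two conjectures. The first is that their theorem holds for all $3\leq d\leq n/2$. The second is that the true number of rounds is $(1+o(1))\diam(G)$ as the diameter grows.

We shall prove both conjectures, the second in a sharper form. Our main result, Theorem \ref{mainthm}, states that for all $3\leq d\leq n/2$, with high probability the number of rounds needed for the worst nontrivial colouring lies between
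$$\diam(G)-1\quad\mbox{and}\quad\diam(G)+C\, ,$$
for an absolute constant $C$. It follows for instance that almost every cubic graph has no equitable partition other than those with $1$ or $n$ classes. For small degrees, Backhausz and Szegedy \cite{BS} had excluded equitable partitions, and even approximate ones, with a bounded number of classes.

The factor $2$ in \cite{IMMPTZ} comes from two stages, each of which may last about $\diam(G)$ rounds. First a small colour class has to be noticed throughout the graph, and then each pair of vertices has to see enough of the graph to be separated. Our main observation is that these stages cannot both be slow. A class of size $s$ is noticed after about $\log_{d-1}(n/s)$ rounds. On the other hand, it is described by about $s\log(n/s)$ bits, so that we only need to find this many independent reasons for two vertices to differ. These are available at depth $\log_{d-1}(s\log(n/s))$. The two terms add up to at most $\log_{d-1}(n\log n)$, which is essentially the diameter. This argument works for every $d\geq 3$, provided that $s$ is small. A separate entropy argument produces a small class in a bounded number of rounds.

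Several of our tools have a history. The use of switchings and of Littlewood--Offord type bounds in this problem is due to \cite{IMMPTZ}, and we rely on the theorem of \cite{IMMPTZ} itself when $d$ exceeds a fixed power of $n$. The entropy inequality that we need is a quantitative form of the star--edge inequality of \cite{BS}, which has its roots in \cite{Bol81} and \cite{Bowen}.

In Section \ref{secmarked} we look at the simplest initial colouring. Section \ref{secdefs} contains the general definitions, and Section \ref{secpairing} the facts that we need about the pairing model. In Section \ref{secballs} we study the growth of balls around arbitrary sets. Small colour classes are then treated in Section \ref{secsmall}, and in Section \ref{secentropy} we show that a small class always appears. The main theorem is proved in Section \ref{secmain}. Section \ref{secdyn} gives an application to network dynamics.

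\section{A single marked vertex}\label{secmarked}
Let $G$ be a connected $d$-regular graph, and let us give one vertex $z$ its own colour, leaving all other vertices alike. Information about $z$ travels one step per round. This gives the lower bound in our main theorem.

\begin{lem}\label{lowerlem}
For a suitable choice of $z$, at least $\diam(G)-1$ rounds are needed before all vertices have different colours.
\end{lem}
\begin{proof}
By induction on $t$, the vertices at distance more than $t$ from $z$ all have the same colour after $t$ rounds. Indeed, a vertex at distance more than $t+1$ has this common colour, and so do its $d$ neighbours. Now let $z$ be one end of a shortest path of length $\diam(G)\geq 2$. The last two vertices of the path have the same colour after $\diam(G)-2$ rounds.
\end{proof}

\noindent No upper bound holds in general. In a cycle, the two neighbours $u$ and $v$ of $z$ are never separated. Note that in any graph such vertices can only be separated by means of cycles, even though they learn about $z$ immediately.

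Suppose that $u$ and $v$ still have the same colour after $t$ rounds. Then they are joined to $z$ by equally many walks of length $t$. This is only one equation. But each neighbour of $u$ has the same colour as some neighbour of $v$ after $t-1$ rounds, and so on. After $i$ steps we obtain about $(d-1)^i$ equations between numbers of walks of length $t-i$. We will show that in a random graph many of these equations can be broken independently, by switching edges in the middle of the walks.

\section{Colour refinement and equitable partitions}\label{secdefs}
We now give the general definitions. Throughout, $G$ is a $d$-regular graph on $V=\{1,\ldots,n\}$ with $d\geq 3$, logarithms without a subscript are natural, and
$$q:=d-1\, ,\quad\mbox{so that}\quad 2\leq q<d\leq q^2\ \mbox{and}\ d\leq \tfrac32 q\, .$$
We write $B_\ell(S)$ for the set of vertices at distance at most $\ell$ from $S\subset V$. Summing a geometric series gives
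\begin{equation}\label{ballbound}
|B_\ell(S)|\leq 2d|S|q^{\ell-1}\leq 3|S|q^\ell\, .
\end{equation}

\begin{defi}
Let $P=\{V_1,\ldots,V_k\}$ be a partition of $V$. It is \emph{nontrivial} if $k\geq2$ and \emph{discrete} if $k=n$.
\begin{itemize}
\item[{\it i)}] The \emph{profile} of a vertex $v$ is the vector $b_v=(b_{v,1},\ldots,b_{v,k})$, where $b_{v,i}$ is the number of neighbours of $v$ in $V_i$.
\item[{\it ii)}] The \emph{refinement} $P'$ of $P$ is obtained by splitting each class of $P$ according to profiles. We call $P$ \emph{equitable} if $P'=P$.
\item[{\it iii)}] \emph{Colour refinement} is the sequence $P_0=P$, $P_{t+1}=(P_t)'$. The \emph{refinement time} $T(G)$ is the least $t$ such that $P_t$ is discrete for every nontrivial $P_0$. If there is no such $t$, then $T(G)=\infty$.
\end{itemize}
\end{defi}

\begin{ex}
The partition with one class and the discrete partition are equitable. So is the partition into orbits of any group of automorphisms. We have $T(G)<\infty$ if and only if the first two are the only equitable partitions.
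\end{ex}

\noindent For $S\subset V$, let $W_\ell^S(a)$ be the number of walks of length $\ell$ from $a$ to $S$. The following lemma makes the observation of Section \ref{secmarked} precise.

\begin{lem}\label{transport}
Let $S$ be a class of $P_0$, and let $u$ and $v$ lie in the same class of $P_t$. Let $\mathcal T\subset G$ be a tree with root $u$ and depth $i\leq t$. Then there is a graph homomorphism $\varphi:\mathcal T\to G$ with $\varphi(u)=v$, such that
$$W^S_{t-i}(a)=W^S_{t-i}(\varphi(a))\quad\mbox{for all $a$ at depth $i$ in }\mathcal T .$$
\end{lem}
\begin{proof}
If $a$ and $b$ lie in the same class of $P_{\ell+1}$, then there is a bijection between their neighbourhoods that preserves the classes of $P_\ell$. We can therefore define $\varphi$ level by level, so that a vertex at depth $\ell$ and its image lie in the same class of $P_{t-\ell}$. The same fact, together with the recursion $W^S_{\ell+1}(a)=\sum_{w\sim a}W^S_\ell(w)$, shows that $W^S_\ell$ is constant on the classes of $P_\ell$.
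\end{proof}

\section{The pairing model}\label{secpairing}
From now on $G$ is chosen uniformly among the simple $d$-regular graphs on $V$, where $dn$ is even and $d$ may depend on $n$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. We always assume that $n$ is large. We fix
$$A:=2200\, ,$$
and until the end of Section \ref{secentropy} we assume that
\begin{equation}\label{sparse}
3\leq d\leq n^{1/(5A)} .
\end{equation}
Numerical factors will often be absorbed into powers of $d$, using that $d\geq3$.

Let us recall the pairing model \cite{Wormald}. Each vertex carries $d$ half-edges, and a uniformly random perfect matching of the $dn$ half-edges defines a multigraph. We write $h^*$ for the partner of the half-edge $h$. Paths and walks in this multigraph are counted with multiplicity. Conditioned on being simple, the multigraph is distributed as $G$. By a result of McKay \cite{McKay85}, valid for $d=o(n^{1/3})$,
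\begin{equation}\label{simpleprob}
\Prob(\mbox{simple})=\exp\left((1-d^2)/4+o(1)\right)\geq e^{-d^2} .
\end{equation}

An \emph{exploration} is a rule that repeatedly selects a half-edge whose partner is not yet known, on the basis of what it has seen, and reveals that partner. For short explorations one can do much better than (\ref{simpleprob}). The following is a standard switching argument, cf.\ \cite{McKay81}.

\begin{lem}\label{compare}
Suppose that an event is determined by an exploration that reveals at most $n/d$ pairs. Then conditioning on simplicity multiplies its probability by at most $e^6$.
\end{lem}
\begin{proof}
Let $F$ be a set of $f\leq n/d$ revealed pairs, and let $g,h$ be two other half-edges. Take a simple pairing that contains $F$ and $\{g,h\}$. Choose one of its pairs outside $F$, ordered as $(g',h')$, such that the vertex of $g'$ is neither equal nor adjacent to that of $g$, and likewise for $h'$ and $h$. There are at least $dn-2f-3d^2$ choices. Replacing $\{g,h\},\{g',h'\}$ by $\{g,g'\},\{h,h'\}$ gives a simple pairing containing $F$, from which the original pairing and the choice can be recovered. Hence
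$$\Prob(g^*=h\mid F,\ \mbox{simple})\leq\frac{1}{dn-2f-3d^2}\leq\Big(1+\frac{6d}{n}\Big)\Prob(g^*=h\mid F)\, .$$
It remains to multiply at most $n/d$ of these inequalities.
\end{proof}

\noindent As a first application we bound the diameter from below. For fixed $d$ this is due to Bollob\'as and Fernandez de la Vega \cite{BF}, but we need a bound that is uniform in $d$.

\begin{prop}\label{diamprop}
Whp, $\diam(G)\geq\log_q(n\log n)-10$.
\end{prop}
\begin{proof}
Let $\ell_1$ and $\ell_2$ be the largest integers with $q^{\ell_1}\leq n/d^4$ and $q^{\ell_2}\leq\log n$. In the pairing model, explore the ball of radius $\ell_1$ around a vertex $z$. Then perform $\lceil\sqrt n\rceil$ trials. In each trial we choose an undiscovered vertex $w$ and explore the ball of radius $\ell_2$ around it. The trial fails, and is stopped, as soon as a revealed partner belongs to a vertex that was already discovered.

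A trial reveals at most $3\log n$ pairs. In total we reveal at most $n/d$ pairs and discover at most $4n/d^4\leq n/20$ vertices. So, whatever happened before, a trial succeeds with probability at least $(19/20)^{3\log n}\geq n^{-1/4}$. Hence whp some trial succeeds, and by Lemma \ref{compare} this remains true for $G$. In that case the distance from $z$ to $w$ exceeds $\ell_1+\ell_2\geq\log_q(n\log n)-10$.
\end{proof}

\section{The growth of balls}\label{secballs}
In this section we show that (\ref{ballbound}) is sharp up to an absolute factor, for all sets simultaneously. For large $d$ a result of this kind appears in \cite{IMMPTZ}. When $d=3$, a bad choice of $S$ can waste two thirds of the half-edges at once, and the point is that little more is lost afterwards. Let us call a vertex \emph{$S$-clean} if there is exactly one shortest path from $S$ to it.

\begin{prop}\label{growth}
Whp the following holds for every nonempty $S\subset V$, of size $s$, and every $\ell\geq1$ with $sq^\ell\leq n/d^{421}$.
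\begin{itemize}
\item[{\it i)}] At least $sq^\ell/6$ vertices at distance $\ell$ from $S$ are $S$-clean.
\item[{\it ii)}] At most $4s\log(n/s)+140(sq^\ell)^2/n$ vertices at distance $\ell$ from $S$ have more than one neighbour in $B_{\ell-1}(S)$.
\end{itemize}
\end{prop}
\begin{proof}
Put $N_l=dsq^l$, and let $I$ be the largest integer with $N_I\leq n/d^{420}$. Our assumption implies that $\ell-1\leq I$. We explore the pairing from $S$ in stages $l=0,\ldots,I$. In stage $l$ we reveal the partners of the remaining half-edges at distance $l$ from $S$. A \emph{collision} occurs when the partner belongs to a vertex that was already discovered, where the vertices of $S$ count as discovered from the start. Let $c_l$ be the number of collisions in stage $l$, and $C_l=c_0+\ldots+c_l$.

Up to the end of stage $l$ we reveal at most $2N_l$ pairs and discover at most $2N_l$ vertices. Each of these pairs is thus a collision with conditional probability at most $4N_l/n$. It follows that
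\begin{equation}\label{collisions}
\Prob(C_l\geq k)\leq\binom{2N_l}{k}\Big(\frac{4N_l}{n}\Big)^k\leq\Big(\frac{22N_l^2}{kn}\Big)^k .
\end{equation}
By Lemma \ref{compare} the same holds in $G$, up to a factor $e^6$.

We first prove {\it ii)}. The right hand side of (\ref{collisions}) is at most $e^{-k}$ when $k\geq60N_l^2/n$. There are at most $e^{2s\log(n/s)}$ sets of size $s$, and $s\log(n/s)\geq\log n$ in our range. So the probability that $C_l>4s\log(n/s)+60N_l^2/n$ for some $S$ and $l$ is $O(n^{-1}\log n)$. Each vertex counted in {\it ii)} causes a collision in stage $\ell-1$, and $N_{\ell-1}\leq\frac32sq^\ell$. This proves {\it ii)}.

For {\it i)} we need a finer bound. Define
$$r_l:=\frac{N_l}{100}\left(q^{-l/2}+q^{-(I-l)/2}\right),\quad\mbox{so that}\quad\sum_{l=0}^I r_lq^{-l}\leq\frac{ds}{12}\, .$$
We claim that whp $C_l\leq s+r_l$ for all $S$ and all $l\leq I$. Let $k$ be the least integer exceeding $s+r_l$. By (\ref{collisions}), the expected number of sets of size $s$ with $C_l\geq k$ is at most a constant times
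\begin{equation}\label{twofactors}
\Big(\frac{en}{s}\cdot\frac{22N_l^2}{kn}\Big)^s\Big(\frac{22N_l^2}{kn}\Big)^{k-s} .
\end{equation}
As $k\geq s$, the first factor is at most $(60d^2q^{2l})^s\leq d^{(6+2l)s}$. Here
$$(6+2l)s\leq 6sq^{l/2}\leq200r_l\leq200(k-s)\, .$$
For the second factor we use that $k\geq r_l$ and $q^{I-l}\leq n/(d^{420}N_l)$. This gives
$$\frac{22N_l^2}{kn}\leq 2200\,q^{(I-l)/2}\frac{N_l}{n}\leq d^{-202}\Big(\frac{N_l}{n}\Big)^{1/2} .$$
Since $k-s\geq\max(1,r_l)$ and $N_l^{1/2}\leq100r_l$, we find that (\ref{twofactors}) is at most
$$(N_l/n)^{1/2}\,9^{-r_l}\leq100\,n^{-1/2}\,3^{-r_l} .$$
As $r_l\geq s2^{l/2}/100$, the sum over all $s$ and $l$ is $O(n^{-1/2})$. This proves the claim.

Now let $y_l$ be the number of $S$-clean vertices at distance $l$. At the start of stage $l$ they have $a_l$ unpaired half-edges, where $a_0=ds$ and $a_l=qy_l$ for $l\geq1$. Such a half-edge leads to its own clean vertex at distance $l+1$, with two exceptions. It may be paired with another half-edge at distance $l$, and then one collision accounts for two half-edges. Or it may be one of $m\geq2$ half-edges that lead to the same vertex, and then $m-1$ collisions account for $m$ half-edges. Therefore $y_{l+1}\geq a_l-2c_l$. Iterating this, and summing by parts, we obtain
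$$\frac{y_{l+1}}{q^l}\geq ds-2\sum_{k\leq l}c_kq^{-k}\geq ds-2\Big(s+\sum_{k\leq l}r_kq^{-k}\Big)\geq ds-2s-\frac{ds}{6}\geq\frac{ds}{6}\, .$$
Taking $l=\ell-1$ proves {\it i)}.
\end{proof}

\section{Refinement from a small colour class}\label{secsmall}
The goal of this section is to prove the following theorem.

\begin{thr}\label{smallthm}
Whp the following holds for every partition $P_0$ that has a class of size $s\leq n/d^A$. The partition $P_t$ is discrete for some
$$t\leq\log_q\big(n\log(n/s)\big)+414\, .$$
\end{thr}

\noindent We start by fixing the scales. Let $S$ be a set of size $s$, with $1\leq s\leq n/d^A$, and put
$$K:=\lceil s\log(n/s)\rceil\geq\max(s,\log n)\, .$$
Let $R_0$ and $j_0$ be the least integers with
$$x:=q^{R_0}\geq d^{100}\sqrt{nK}\quad\mbox{and}\quad sq^{j_0}\geq x\, ,$$
and put $y:=x/d^{10}$. Because $K\leq2\sqrt{sn}\leq 2n/d^{1100}$, we have
\begin{equation}\label{scales}
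d^{100}K\leq x\leq n/d^{430}\quad\mbox{and}\quad x\leq sq^{j_0}<qx\, .
\end{equation}
We will use the twelve pairs of radii in
$$\mathcal R:=\{(R_0,j)\, :\, |j-j_0|\leq5\}\cup\{(R_0-6,j_0)\}\, .$$

We want to meet the walks from a pair of vertices to $S$ halfway. The difficulty is that the pair may lie close to $S$, in which case a ball around one of these sets can swallow a sphere around the other. The next definition describes the situation in which this does not happen. It applies to multigraphs as well.

\begin{defi}\label{opendef}
Let $u\neq v$ be vertices, $U=\{u,v\}$ and $(R,j)\in\mathcal R$. The \emph{core} is the set $B_{R-1}(U)\cup B_{j-1}(S)$. A half-edge is \emph{free} if neither it nor its partner belongs to a vertex of the core. A vertex that has a free half-edge is called
\begin{itemize}
\item[{\it i)}] a \emph{leaf} if it is $U$-clean and at distance $R$ from $U$, and its shortest path from $U$ starts at $u$;
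\item[{\it ii)}] a \emph{source} if it is at distance $j$ from $S$.
\end{itemize}
We say that $(S,u,v,R,j)$ is \emph{open} if there are at least $y$ leaves and at least $y$ sources. A vertex may be both a leaf and a source.
\end{defi}

\begin{lem}\label{openlem}
Assume that $G$ satisfies the conclusions of Proposition \ref{growth}. Then for all $S$ as above and all $u\neq v$, there is a pair $(R,j)\in\mathcal R$ for which $(S,u,v,R,j)$ or $(S,v,u,R,j)$ is open.
\end{lem}
\begin{proof}
By (\ref{scales}), Proposition \ref{growth} applies to all the balls below. There are at least $x/3$ vertices that are $U$-clean and at distance $R_0$ from $U$. As $|B_{j_0-6}(S)|\leq3x/q^5\leq x/6$, at least $x/6$ of them have distance at least $j_0-5$ from $S$. We distinguish two cases.

Suppose that at least $x/12$ of these have distance at most $j_0+5$ from $S$. Then at least $x/132$ of them have the same distance $j$ from $S$. We choose this $j$, and $R=R_0$.

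Otherwise, at least $x/12$ of them have distance at least $j_0+6$ from $S$. We then choose $(R,j)=(R_0-6,j_0)$. Going back six steps along their shortest paths, we find at least $x/(12q^6)$ vertices that are $U$-clean, at distance $R$ from $U$, and at distance at least $j$ from $S$. Moreover, at least $x/6$ vertices have distance $j$ from $S$, and at most $6x/q^7\leq x/12$ of those lie in $B_{R-1}(U)$.

In both cases we have found, outside the core, at least $x/(12q^6)$ $U$-clean vertices at distance $R$ from $U$, and at least as many vertices at distance $j$ from $S$. After possibly interchanging $u$ and $v$, at least $x/(24q^6)\geq x/d^9$ of the former are reached from $u$.

It remains to discard the vertices without a free half-edge. As $d\geq3$, such a vertex has two neighbours in $B_{R-1}(U)$ or two neighbours in $B_{j-1}(S)$. By Proposition \ref{growth} {\it ii)} and (\ref{scales}), the number of these outside the core is at most
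$$12K+280\,d^{12}x^2/n\leq x/d^{20} .$$
Since $x/d^9-x/d^{20}\geq y$, this proves the lemma.
\end{proof}

\noindent Next we select the equations that we are going to test. Fix $(S,u,v,R,j)$, and reveal all pairs that meet the core. This determines the leaves and the sources. Assume that $(S,u,v,R,j)$ is open, and let $i$ be the least integer with $q^i\geq d^{13}K$. Then $q^i\leq d^{14}K$ and $1\leq i<R$. We say that a leaf lies \emph{below} the vertex at distance $i$ from $u$ on its shortest path from $u$. Put
$$m:=\left\lfloor\frac{x}{d^{26}K}\right\rfloor .$$
There are at most $2q^i$ vertices at distance $i$ from $u$. Those with fewer than $m$ leaves below them account for at most $2q^im\leq y/2$ leaves. No vertex has more than $q^{R-i}\leq x/q^i$ leaves below it. So at least $yq^i/(2x)\geq K$ vertices have $m$ or more leaves below them. We choose $K$ of these by a fixed rule, and call them the \emph{tests}.

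The shortest paths from $u$ to the tests form a tree $\mathcal T$. It has at most $\min(K,2q^l)$ vertices at depth $l$, and $q^i\leq q^{28}K$. Hence it has at most $28K+4q^{i-28}\leq32K$ vertices besides its root. It follows that
\begin{equation}\label{homcount}
\mbox{there are at most $d^{32K}$ homomorphisms $\varphi$ from $\mathcal T$ with $\varphi(u)=v$.}
\end{equation}
These homomorphisms are determined by the revealed pairs. Finally, we put $t=R+j+1$ and abbreviate $W=W^S_{t-i}$.

\begin{lem}\label{keylem}
Fix $(S,u,v,R,j)$. In the pairing model, the following event has probability at most $e^{-6K}$: the tuple is open, and some homomorphism $\varphi$ as in (\ref{homcount}) satisfies
\begin{equation}\label{equations}
W(a)=W(\varphi(a))\quad\mbox{for every test } a\, .
\end{equation}
\end{lem}
\begin{proof}
We condition on the pairs that meet the core, and assume that the tuple is open. The free half-edges are then matched uniformly. By (\ref{homcount}) it suffices to show that (\ref{equations}) has probability at most $d^{-38K}$ for each fixed $\varphi$. Let $X$ be the set of all tests and their images under $\varphi$. Then $X\subset B_i(U)$ and $|X|\leq2K$. No image is itself a test, because the images have distance at most $i$ from $v$, while the tests are $U$-clean and are reached from $u$.

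\medskip\noindent{\bf Step 1: a formula for $W$.}
Consider a walk of length $t-i=(R-i)+1+j$ from $b\in X$ to $S$. Each of its first $R-i$ steps starts in $B_{R-1}(U)$, and each of its last $j$ steps ends in $B_{j-1}(S)$. So only the one remaining step can use a pair of free half-edges. Let $\alpha_b(h)$ be the number of walks of length $R-i$ from $b$ to the vertex of $h$, and $\beta(h)$ the number of walks of length $j$ from the vertex of $h$ to $S$. Then
\begin{equation}\label{linear}
W(b)=W_0(b)+\sum_{h\ {\rm free}}\alpha_b(h)\,\beta(h^*)\, ,
\end{equation}
where $W_0$, $\alpha$ and $\beta$ are determined by the revealed pairs. We single out three disjoint kinds of free half-edges.
\begin{itemize}
\item For each test $a$, choose $m$ leaves below $a$ and one free half-edge at each. We call these the \emph{switches} of $a$. If $h$ is a switch of $a$, then $\alpha_a(h)=1$, and $\alpha_b(h)=0$ for all other $b\in X$. This is because leaves are $U$-clean.
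\item At most $6Kq^{R-i}\leq y/2$ vertices lie in $B_{R-i}(X)$. Choose one free half-edge at each source outside this set, and call the resulting set $Z$. Then $|Z|\geq y/2$. For $z\in Z$ we have $\beta(z)\geq1$, and $\alpha_b(z)=0$ for all $b\in X$.
\item Call a half-edge \emph{neutral} if its vertex lies outside $B_R(U)\cup B_j(S)$. There are at least $\frac{9}{10}dn$ of these. They are free, and $\beta$ and all the $\alpha_b$ vanish on them.
\end{itemize}
We give each of the $mK$ switches $h$ its own neutral half-edge $\bar h$, called its \emph{twin}. We say that $h$ is \emph{active} if one of $h^*$ and $\bar h^*$ lies in $Z$, and the other is neutral but not a twin.

\medskip\noindent{\bf Step 2: there are many active switches.}
Go through the tests in order, and for each of their switches $h$ reveal $h^*$ and $\bar h^*$. Call $h$ \emph{damaged} if $h$ or $\bar h$ is already paired when its turn comes. At most $2mK\leq y/4$ pairs are revealed. So, given the past, an undamaged switch is active with probability at least
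$$p:=\frac{y/4}{dn}\cdot\frac12\, ,\quad\mbox{and we note that}\quad mp\geq\frac{x^2}{16\,d^{37}nK}\geq d^{160}=:\mu\, .$$

Each revealed partner is a switch or a twin with conditional probability at most $4mK/(dn)\leq d^{-400}$. Hence the probability that at least $mK/8$ switches are damaged is at most $4^{mK}d^{-50mK}\leq e^{-\mu K}$. Outside this event, at least $3K/4$ tests have $m/2$ or more undamaged switches.

Call a test \emph{unlucky} if it has at least $m/2$ undamaged switches, but fewer than $\mu/4$ active ones. Compare its first $\lceil m/2\rceil$ undamaged switches with independent trials of success probability $p$. Chernoff's bound shows that, given the past, it is unlucky with probability at most $e^{-\mu/16}$. So the probability that at least $K/4$ tests are unlucky is at most $2^Ke^{-\mu K/64}$.

We conclude that, outside an event of probability $e^{-\mu K}+2^Ke^{-\mu K/64}$, at least $K/2$ tests have $\mu/4$ or more active switches.

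\medskip\noindent{\bf Step 3: switching.}
If $h$ is active, we may \emph{flip} it by exchanging the partners of $h$ and $\bar h$. After the flip $h$ is still active, and no other switch or twin has changed its partner. The flips therefore divide the pairings into classes, on each of which the set of active switches is fixed. Within a class, let $z_h\in Z$ be the half-edge that is paired with $h$ or $\bar h$, and let $\xi_h$ be the indicator of $h^*=z_h$. The $\xi_h$ are independent and uniform on $\{0,1\}$. By (\ref{linear}) and the three properties in Step 1, within a class all the $W(\varphi(a))$ are constant, while
$$W(a)={\rm constant}+\sum_{h\ {\rm active\ switch\ of}\ a}\xi_h\,\beta(z_h)\, .$$
Erd\H{o}s' form of the Littlewood--Offord lemma \cite{Erdos} states that a sum of $k$ independent uniform bits with positive coefficients takes any given value with probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}\leq k^{-1/2}$. Different tests involve different bits. Combining this with Step 2, we see that (\ref{equations}) has probability at most
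$$e^{-\mu K}+2^Ke^{-\mu K/64}+(4/\mu)^{K/4}\leq d^{-38K} .$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallthm}]
The event in Lemma \ref{keylem} is determined by the pairs that meet $B_R(U)\cup B_{j-1}(S)$. By (\ref{ballbound}) and (\ref{scales}) there are at most $n/d$ of these, so that Lemma \ref{compare} applies. For a given $s$ there are at most $e^{2K}$ sets $S$, at most $n^2\leq e^{2K}$ pairs $(u,v)$, and twelve pairs $(R,j)$. As $K\geq\log n$, the probability that any of these events occurs in $G$ is at most
$$\sum_s12\,e^6e^{-2K}=O(1/n)\, .$$
Assume that none of them occurs, and that the conclusions of Proposition \ref{growth} hold. Let $S$ be a class of $P_0$ of size $s\leq n/d^A$, and let $u\neq v$. By Lemma \ref{openlem} we may assume that $(S,u,v,R,j)$ is open for some $(R,j)\in\mathcal R$. Lemma \ref{transport} then shows that $u$ and $v$ lie in different classes of $P_{R+j+1}$. Hence $P_{R_0+j_0+6}$ is discrete. Finally,
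$$q^{R_0+j_0}\leq\frac{qx^2}{s}\leq\frac{d^{203}nK}{s}\leq q^{408}\,n\log(n/s)\, ,$$
which gives the stated bound.
\end{proof}

\section{Entropy and small colour classes}\label{secentropy}
In this section we show that the hypothesis of Theorem \ref{smallthm} is always met after a bounded number of rounds. This is Theorem \ref{boostthm} below.

We write $H(\cdot)$ for the entropy of a probability vector. Let $P=\{V_1,\ldots,V_k\}$ be a partition. We call $\pi_i=|V_i|/n$ the \emph{density} of $V_i$, and we let $m_{ij}$ be the number of half-edges in $V_i$ whose partner is in $V_j$. Define
$$H(P):=H(\pi)\, ,\quad H_2(P):=H\Big(\Big(\frac{m_{ij}}{dn}\Big)_{i,j}\Big)\, ,\quad L(P):=\frac1n\sum_{v\in V}\log\binom{d}{b_v}\, ,$$
where $\binom{d}{b}=d!/(b_1!\cdots b_k!)$. Concavity and subadditivity of entropy give
\begin{equation}\label{concave}
\frac1n\sum_{v\in V}H(b_v/d)\leq H_2(P)-H(P)\leq H(P)\, .
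\end{equation}
The following is a version of the star--edge inequality of \cite{BS}, with an explicit error term.

\begin{lem}\label{staredge}
Whp, every partition $P$ for which $P'$ has at most $d^A$ classes satisfies
\begin{equation}\label{seineq}
H(P')+L(P)-\frac d2H_2(P)\geq-n^{-1/2} .
\end{equation}
\end{lem}
\begin{proof}
Put $D=d^A\leq n^{1/5}$, and number the classes of $P$ and of $P'$. By the \emph{type} of $P$ we mean the list that gives, for each class of $P'$, its size, the class of $P$ containing it, and its profile. The type determines the $m_{ij}$ and the left hand side $\Sigma$ of (\ref{seineq}). There are $\exp(O(D^2\log n))$ types.

Fix a type. There are at most $e^{nH(P')}$ ways to distribute the vertices over the classes of $P'$. There are then $e^{nL(P)}$ ways to specify, for every half-edge, the class of $P$ that contains its partner. A uniform pairing agrees with this specification with probability at most
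$$\frac{\prod_{i<j}m_{ij}!\,\prod_i(m_{ii}-1)!!}{(dn-1)!!}\leq\Big(dn\,\frac{\prod_{i,j}m_{ij}!}{(dn)!}\Big)^{1/2}\leq e^{-\frac{dn}{2}H_2(P)+O(D^2\log n)} .$$
So a partition of the given type exists with probability at most $\exp(n\Sigma+O(D^2\log n))$. We sum over the types with $\Sigma<-n^{-1/2}$ and use (\ref{simpleprob}). The result is at most $\exp(-\sqrt n+O(n^{2/5}\log n))=o(1)$.
\end{proof}

\begin{thr}\label{boostthm}
There is an absolute constant $C_1$ such that whp, for every nontrivial $P_0$, the partition $P_{C_1}$ has a class of size at most $n/d^A$.
\end{thr}
\begin{proof}
We assume that the conclusion of Lemma \ref{staredge} holds. Let $d_1$ be a sufficiently large absolute constant.

\medskip\noindent{\bf Case 1: $d\leq d_1$.}
We show that no nontrivial partition with at most $d^A$ classes is equitable. This is known from \cite{BS}, but the deduction is short. It implies that every round increases the number of classes until there are more than $d^A$, so that $d_1^A$ rounds suffice.

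Let $P$ be such an equitable partition. A uniformly random word with letter counts $b$ is determined by its first $d-1$ letters. Therefore $\log\binom db\leq(d-1)H(b/d)$. The inequality is strict unless $b$ has only one nonzero entry, since otherwise the first two letters are dependent. By (\ref{concave}),
$$H(P)+L(P)-\frac d2H_2(P)\leq\Big(\frac d2-1\Big)\big(H_2(P)-2H(P)\big)\leq0\, .$$
If some profile has two nonzero entries, then the first inequality is strict. If not, then $H_2(P)=H(P)>0$ and the second one is strict.

For bounded $d\geq3$ the graph $G$ is whp connected \cite{Wormald}. The profiles of the classes then determine their densities, because $m_{ij}=m_{ji}$. So the left hand side lies in a finite set of negative numbers that does not depend on $n$. This contradicts (\ref{seineq}).

\medskip\noindent{\bf Case 2: $d>d_1$.}
Let $M(P)$ be the largest probability of a single outcome of the multinomial distribution with $d$ trials and probabilities $\pi$. The outcome $b$ has probability $\binom db\prod_i\pi_i^{b_i}$. Taking logarithms and averaging over $b=b_v$ gives $L(P)-dH(P)\leq\log M(P)$. Moreover, $\log\binom db\leq dH(b/d)$, so that $L(P)\leq d(H_2(P)-H(P))$ by (\ref{concave}). Substituting both inequalities in (\ref{seineq}), we obtain
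\begin{equation}\label{minentropy}
H(P')\geq\frac12\log\frac{1}{M(P)}-n^{-1/2} .
\end{equation}

We need two elementary bounds on $M(P)$. If a union of classes has density $p\leq1/2$, then
\begin{equation}\label{atom1}
M(P)\leq\max(e^{-dp},1/2)\, .
\end{equation}
Indeed, the binomial probabilities $w_k$ satisfy $w_0\leq e^{-dp}$ and $w_d\leq1/2$. For $0<k<d$ they satisfy $w_{k-1}w_{k+1}\geq w_k^2/4$, so that $w_{k-1}+w_{k+1}\geq w_k$ and $w_k\leq1/2$. Secondly, if there are disjoint unions of classes with densities $p_1,\ldots,p_k$, then
\begin{equation}\label{atom2}
M(P)\leq e\sqrt d\,\prod_{l=1}^k(dp_l)^{-1/2} .
\end{equation}
To see this, view the multinomial as a family of independent Poisson variables conditioned on having sum $d$. This condition has probability at least $1/(e\sqrt d)$, and a Poisson variable with mean $\lambda$ takes each value with probability at most $\lambda^{-1/2}$.

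Assume now that all classes of $P_{2A+2}$ have density greater than $d^{-A}$. Then the same holds for all earlier $P_t$, and (\ref{minentropy}) applies to each of them. Let $1-\sigma_t$ be the largest density of a class of $P_t$, so that $\sigma_t\geq d^{-A}\geq n^{-1/5}$. Some union of classes of $P_t$ has density between $\min(\sigma_t,1/4)$ and $1/2$. By (\ref{minentropy}) and (\ref{atom1}),
$$\tfrac14\min(d\sigma_t,\tfrac12)\leq H(P_{t+1})\leq\sigma_{t+1}(1+A\log d)\, .$$
As $d$ is large, this gives $\sigma_{t+1}\geq\min(\sqrt d\,\sigma_t,d^{-1/4})$. Hence $\sigma_{2A}\geq d^{-1/4}$.

So some union of classes of $P_{2A}$ has density between $d^{-1/4}$ and $1/2$. Applying (\ref{atom2}) to this union and its complement gives $M(P_{2A})\leq4d^{-3/8}$, and therefore $H(P_{2A+1})\geq\frac16\log d$. Let $\lambda$ be the total density of the classes of $P_{2A+1}$ that have density at most $d^{-1/12}$. Then $H(P_{2A+1})\leq(\frac1{12}+\lambda A)\log d$, so that $\lambda\geq1/(12A)$.

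As $d$ is large, we can form $6A$ disjoint unions of these classes, each of density between $d^{-1/12}$ and $2d^{-1/12}$. Now (\ref{minentropy}) and (\ref{atom2}) give
$$H(P_{2A+2})\geq\Big(\frac{11A}{8}-\frac14\Big)\log d-1>A\log d\, .$$
This is impossible, as $P_{2A+2}$ has fewer than $d^A$ classes. So in this case $2A+2$ rounds suffice.
\end{proof}

\section{The refinement time and the diameter}\label{secmain}
We now drop the assumption (\ref{sparse}). For large degrees the diameter is bounded, and we can use the following result \cite[Theorem 1]{IMMPTZ}.

\begin{thr}[Isaev, Makai, McKay, Pra\l{}at, Tan \& Zhukovskii]\label{oldthm}
There is a constant $d_0$ such that for $d_0\leq d\leq n/2$, whp colour refinement turns every partition of $V$ into two nonempty classes into the discrete partition within $2\diam(G)+3$ rounds.
\end{thr}

\noindent Refinement preserves the relation of one partition being finer than another. So this theorem says that whp $T(G)\leq2\diam(G)+3$. We can now state and prove our main result.

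\begin{thr}[Refinement time of random regular graphs]\label{mainthm}
There is an absolute constant $C$ with the following property. Let $3\leq d=d(n)\leq n/2$, and let $G$ be a uniformly random $d$-regular graph on $n$ vertices. Then whp
$$\diam(G)-1\leq T(G)\leq\diam(G)+C\, .$$
\end{thr}
\begin{proof}
By passing to subsequences, we may treat two ranges of $d$ separately.

First let $d\leq n^{1/(5A)}$. By Theorem \ref{boostthm}, whp every nontrivial partition acquires a class of size at most $n/d^A$ within $C_1$ rounds. Theorem \ref{smallthm} holds for all partitions simultaneously, so we may apply it to $P_{C_1}$. Together with Proposition \ref{diamprop} this gives
\begin{equation}\label{explicit}
T(G)\leq\log_q(n\log n)+C_1+414\leq\diam(G)+C_1+424\, .
\end{equation}

Next let $d>n^{1/(5A)}$. Tikhomirov and Youssef \cite{TY} proved that for fixed $\gamma>0$ and $n^\gamma\leq d\leq n/2$, whp all eigenvalues of the adjacency matrix other than the largest have absolute value at most some $\lambda=O(\sqrt d)$. Any two vertices are then joined by at least $d^k/n-\lambda^k$ walks of length $k$, and this is positive for $k=11A$. So $\diam(G)\leq11A$, and Theorem \ref{oldthm} gives $T(G)\leq\diam(G)+11A+3$.

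In both ranges $T(G)$ is whp finite. Then $G$ is connected, because its components form an equitable partition. The lower bound now follows from Lemma \ref{lowerlem}.
\end{proof}

\noindent The first two parts of the following corollary are the conjectures of \cite{IMMPTZ}.

\begin{cor}\label{maincor}
The following statements hold whp.
\begin{itemize}
\item[{\it i)}] For $3\leq d\leq n/2$ we have $T(G)\leq2\diam(G)+3$.
\item[{\it ii)}] For $3\leq d\leq n^{o(1)}$, which is when the diameter tends to infinity, we have $T(G)=(1+o(1))\diam(G)$. In fact, $T(G)=\log_{d-1}(n\log n)+O(1)$.
\item[{\it iii)}] For $3\leq d\leq n-4$, the only equitable partitions of $G$ are the partition with one class and the discrete partition.
\end{itemize}
\end{cor}
\begin{proof}
For $d\geq d_0$, part {\it i)} is Theorem \ref{oldthm}. For $d<d_0$ it follows from Theorem \ref{mainthm}, as the diameter tends to infinity. Part {\it ii)} follows from Theorem \ref{mainthm}, Proposition \ref{diamprop} and (\ref{explicit}). For $d\leq n/2$, part {\it iii)} just says that $T(G)<\infty$. For $d>n/2$ we pass to the complement of $G$, which is a random regular graph of degree $n-1-d\geq3$ with the same equitable partitions.
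\end{proof}

\begin{remk}
The range in part {\it iii)} cannot be extended. A large regular graph of degree at most $2$ has an automorphism of order two, and its orbits form a further equitable partition. The same goes for the complement of such a graph.

Our constant $C$, on the other hand, is very large, and we have not determined its best value.
\end{remk}

\section{An application to network dynamics}\label{secdyn}
We conclude with the dynamical meaning of Corollary \ref{maincor}. Consider $n$ identical cells that are coupled diffusively along the edges of $G$,
\begin{equation}\label{ode}
\frac{dx_v}{dt}=f(x_v)+\kappa\sum_{w\sim v}(x_w-x_v)\, ,\quad x_v\in\mathbb R^k ,
\end{equation}
where $f$ is smooth and $\kappa\neq0$. A partition $P$ defines a \emph{synchrony space} $\Delta_P$, consisting of the states that are constant on each class of $P$. One speaks of cluster synchronisation when $\Delta_P$ is invariant under the flow, for a partition that is neither trivial nor discrete.

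\begin{cor}
Let $3\leq d\leq n-4$. Whp, there is no choice of $k$, $f$ and $\kappa\neq0$ for which (\ref{ode}) admits cluster synchronisation.
\end{cor}
\begin{proof}
The vector field with components $f(x_v)-\kappa dx_v$ is tangent to every $\Delta_P$. So $\Delta_P$ is invariant if and only if it is preserved by the linear map with components $\sum_{w\sim v}x_w$. Applying this map to the states that are supported on one class shows that this happens precisely when $P$ is equitable. Now use Corollary \ref{maincor} {\it iii)}.
\end{proof}

\noindent Equitable partitions need not come from a symmetry of the network \cite{GST}, so this conclusion does not follow from the absence of automorphisms. It shows that in almost every regular network of degree at least three, and at most $n-4$, full synchrony is the only pattern of synchrony that the coupling structure can enforce.

\end{document}
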